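\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\comp}{\mathsf{Comp}}
\newcommand{\Dy}{\mathcal{D}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}

\title[A symmetric group action on Dyck paths]{A symmetric group action behind a refinement of the Narayana numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'ona et al.\ proved that, among the Dyck paths of semilength $2k+1$ with $k$ peaks, as many have $m$ occurrences of $UUD$ as have $k+1-m$. We show that this is the first nontrivial case of a symmetry under a full symmetric group. We give each rise run of a Dyck path a positive integer grade, the runs of grade $1$ being those that do not produce a $UUD$. Whenever $n>dk$, we construct an action of $\Sym_d$ on the Dyck paths of semilength $n$ with $k$ peaks that permutes the numbers of runs of grades $1,\dots,d$, and we find a product formula for the joint distribution of these numbers. The theorem of B\'ona et al.\ is the case $d=2$, $n=2k+1$. For $d=2$, we prove that the symmetry even holds position by position, and we identify it with the particle--hole symmetry of an exclusion process. We also treat semilengths below $2k$, rational Dyck paths, and longer factors. Finally, we show that the generating polynomials are stable and $e$-positive.
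\end{abstract}

\maketitle

\section{Introduction}

A \emph{Dyck path} of \emph{semilength} $n$ is a walk from $(0,0)$ to $(2n,0)$ that uses the steps $U=(1,1)$ and $D=(1,-1)$ and stays in the closed upper half-plane. We identify it with its word in the letters $U$ and $D$. A \emph{factor} is a string of consecutive letters, and a $UD$-factor is also called a \emph{peak}. For $1\le k\le n$, let $\Dy_{n,k}$ be the set of Dyck paths of semilength $n$ with $k$ peaks. Its size is the \emph{Narayana number}
\[
N_{n,k}=\frac1n\binom nk\binom n{k-1}.
\]

The enumeration of Dyck paths by longer factors has a large literature; see \cite{Deutsch,STT}. B\'ona, Dimitrov, Labelle, Li, Pappe, Vindas-Mel\'endez, and Zhuang \cite{Bona} studied the number $w_{n,k,m}$ of paths in $\Dy_{n,k}$ with $m$ $UUD$-factors. Their main theorem is the symmetry
\begin{equation}\label{eq:old}
w_{2k+1,k,m}=w_{2k+1,k,k+1-m},
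\end{equation}
and they found a companion for $n=2k-1$. Apart from trivial cases, the numbers $w_{n,k,m}$ are not symmetric in $m$ for any other $n$ (Proposition~\ref{prop:sharp}). We show that \eqref{eq:old} nevertheless extends to all $n>2k$, with a symmetry group that grows with $n/k$, once the right statistics are recorded.

The \emph{rise runs} and \emph{fall runs} of a word are its maximal factors of $U$'s and of $D$'s. Let $a_1,\dots,a_k$ be the lengths of the rise runs of $\pi\in\Dy_{n,k}$, with indices read modulo $k$. We define the \emph{grade} of the $i$th rise run to be the least integer $t$ such that
\begin{equation}\label{eq:grade}
a_i+a_{i-1}+\dots+a_{i-L+1}\le tL\qquad\text{for some }L\ge1.
\end{equation}
In other words, we take the smallest average length of cyclically consecutive runs ending with the $i$th, and round it up. Let $g_t(\pi)$ be the number of rise runs of grade $t$. A run has grade $1$ exactly when it has length $1$, so $\pi$ has $k-g_1(\pi)$ $UUD$-factors. Our main result is the following.

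\begin{thm}\label{thm:main}
Let $d,k\ge1$ and $n>dk$. There is an explicit action of the symmetric group $\Sym_d$ on $\Dy_{n,k}$ such that
\[
g_{\sigma(t)}(\sigma\cdot\pi)=g_t(\pi)\qquad\text{for all }\sigma\in\Sym_d\text{ and }1\le t\le d.
\]
The action preserves the sequence of lengths of the fall runs of the word $\pi D$, up to cyclic shift. If $d\ge2$, every $\sigma$ that maps $\{1,2\}$ to itself also preserves the number of $UUUD$-factors.
\end{thm}

To compare this with \eqref{eq:old}, let $w^{(c)}_{n,k,m}$ count the paths in $\Dy_{n,k}$ with $m$ $UUD$-factors and $c$ rise runs of grade at least $3$. These paths have $g_1=k-m$ and $g_2=m-c$, so the case $d=2$ gives
\begin{equation}\label{eq:new}
w^{(c)}_{n,k,m}=w^{(c)}_{n,k,k+c-m}\qquad\text{for all }n>2k.
\end{equation}
When $n=2k+1$, the next theorem shows that every path has $c=1$, and \eqref{eq:new} becomes \eqref{eq:old}.

\begin{thm}\label{thm:formula}
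Let $d,k\ge1$ and $n>dk$. Given $j_1,\dots,j_d\ge0$, put $c=k-j_1-\dots-j_d$. The number of paths $\pi\in\Dy_{n,k}$ with $g_t(\pi)=j_t$ for all $1\le t\le d$ is
\[
\frac1k\binom n{k-1}\binom{n-dk-1}{c-1}\binom k{j_1}\binom k{j_2}\cdots\binom k{j_d}
\]
if $c\ge1$, and is $0$ otherwise.
\end{thm}

\noindent The case $d=1$ is the formula for $w_{n,k,m}$ in \cite[Theorem 1.2]{Bona}. No grade exceeds $\lceil n/k\rceil$, so the largest admissible $d$ gives the joint distribution of all the $g_t$.

For $d=2$ we can also control where the runs of each grade lie. The \emph{pattern} of $\pi$ is the cyclic word obtained by listing the grades of its rise runs in order and replacing each grade larger than $2$ by the symbol $*$.

\begin{thm}\label{thm:pattern}
Let $n>2k\ge2$. There is an explicit involution on $\Dy_{n,k}$ whose effect on the pattern is to reverse it and to exchange the letters $1$ and $2$. It preserves the number of $UUUD$-factors and the multiset of lengths of the fall runs of $\pi D$.
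\end{thm}

The closest earlier work is \cite{Bona} itself, which also extends \eqref{eq:old} to semilengths $rk\pm1$ for paths whose rise runs all have length at least $r-1$, and a paper of Fu and Yang \cite{FuYang}. Fu and Yang defined a group action on cyclic compositions of $2k+1$ into $k$ parts, and used it to prove combinatorially that $\sum_m w_{2k+1,k,m}z^m$ is $\gamma$-positive. In another direction, Wang and Zhang \cite{WangZhang} settled the interlacing conjectures of \cite{Bona}. To our knowledge, the grades and the three theorems above are new.

Several of our tools are borrowed. Passing from Dyck paths to cyclic compositions is the method of \cite{Bona}. It is classical that $\frac1k\prod_t\binom k{j_t}$, where $\sum_t j_t=k-1$, counts $d$-ary trees by edge types; see \cite{Burstein} and \cite[Section 10.3]{PSZ}. Burstein \cite{Burstein} carried the symmetry of these trees over to paths with down steps $(1,1-d)$, using double descents and peak heights modulo $d-1$; see also \cite{HSW}. Those statistics change with $d$, whereas the grades are one sequence of statistics on ordinary Dyck paths that works for all $d$ at once. To obtain this, we search a tree in the order given by Prim's algorithm. Broutin and Marckert \cite{BM} used that order to encode the additive coalescent by a walk with variable drift, in the spirit of Bertoin \cite{Bertoin}. Our Lemma~\ref{lem:search} is a bijective analogue of their idea for $d$-ary trees.

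The remaining sections are arranged as follows.
\begin{itemize}
\item Section~\ref{sec:prelim} collects the standard facts that we need about compositions and trees.
\item Section~\ref{sec:proofs} proves Theorems~\ref{thm:formula}, \ref{thm:main}, and~\ref{thm:pattern}, in that order.
\item Section~\ref{sec:further} shows that the hypothesis $n>dk$ is sharp. It then treats $n<2k$, fall runs, rational Dyck paths, longer factors, and the link with the exclusion process.
\item Section~\ref{sec:poly} is devoted to the generating polynomials of the grades.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We write $[d]=\{1,\dots,d\}$, and $[u^r]f$ for the coefficient of $u^r$ in $f$. A binomial or multinomial coefficient with a negative lower entry is zero.

\subsection{Dyck paths and compositions}

Let $\comp_{n,k}$ be the set of compositions of $n$ into $k$ positive parts, so that $|\comp_{n,k}|=\binom{n-1}{k-1}$. We extend each $a\in\comp_{n,k}$ to a sequence $(a_i)_{i\in\Z}$ of period $k$. Its \emph{shift} by $s$ is $(a_{i+s})_{i\in\Z}$, and the \emph{grade} of the part $a_i$ is defined by \eqref{eq:grade}. The lengths of the rise runs of $\pi\in\Dy_{n,k}$ form its \emph{rise composition} $a(\pi)\in\comp_{n,k}$.

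For coprime positive integers $n$ and $n'$, an \emph{$(n,n')$-Dyck word} is a word with $n$ $U$'s and $n'$ $D$'s such that $n'x\ge ny$ whenever a prefix has $x$ $U$'s and $y$ $D$'s. For $n'=n+1$, this inequality says that $y\le x$ or $(x,y)=(n,n+1)$. Hence the $(n,n+1)$-Dyck words are the words $\pi D$, where $\pi$ is a Dyck path of semilength $n$. The following is a standard form of the cycle lemma \cite{Bizley,DM}.

\begin{lemma}\label{lem:pairs}
Let $n$ and $n'$ be coprime. Every orbit of $\comp_{n,k}\times\comp_{n',k}$ under simultaneous shifts has $k$ elements. It contains exactly one pair $(a,b)$ for which $U^{a_1}D^{b_1}\cdots U^{a_k}D^{b_k}$ is an $(n,n')$-Dyck word.
\end{lemma}

\begin{proof}
In the word of any pair, give $U$ the value $n'$ and $D$ the value $-n$, so that the total is $0$. The sum of the first $i$ letters is congruent to $in'$ modulo $n+n'$, so these sums are distinct for $0\le i<n+n'$. Thus exactly one of the $n+n'$ rotations of the word is an $(n,n')$-Dyck word, namely the one that starts where the sum is least. It begins with $U$ and ends with $D$, so it comes from exactly one shift $s\in\{0,\dots,k-1\}$ of the pair. The uniqueness of $s$ implies that the $k$ shifts are distinct.
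\end{proof}

Taking $n'=n+1$, we identify $\Dy_{n,k}$ with the set of orbits of $\comp_{n,k}\times\comp_{n+1,k}$. In particular, every shift-invariant function $f$ on $\comp_{n,k}$ satisfies
\begin{equation}\label{eq:transfer}
\sum_{\pi\in\Dy_{n,k}}f(a(\pi))=\frac1k\binom n{k-1}\sum_{a\in\comp_{n,k}}f(a).
\end{equation}
This identity is equivalent to \cite[Lemma 3.3]{Bona}.

\subsection{Trees and the cycle lemma}

A \emph{$d$-ary tree} is a nonempty rooted tree in which every vertex has $d$ \emph{slots}, colored $1,\dots,d$, and the children of a vertex occupy distinct slots of that vertex. The \emph{color} of a nonroot vertex is the color of the slot that it occupies. Let $S(v)\subseteq[d]$ be the set of colors of the children of $v$. Given indeterminates $y_S$ for $S\subseteq[d]$, the \emph{weight} of a collection of $d$-ary trees is the product of $y_{S(v)}$ over all of its vertices $v$. Put
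\[
Y(u)=\sum_{S\subseteq[d]}y_S\,u^{|S|}.
\]

\begin{lemma}[cf.\ \cite{Raney}]\label{lem:forests}
For $c,k\ge1$, the total weight of all sequences of $c$ $d$-ary trees with $k$ vertices altogether is $\frac ck[u^{k-c}]Y(u)^k$.
\end{lemma}

\begin{proof}
List the sets $S(v)$ in preorder, one tree after another. This is the usual bijection onto the sequences $(S_1,\dots,S_k)$ for which the partial sums of the numbers $|S_i|-1$ first reach $-c$ at the last term. The cycle lemma \cite{DM,Raney} states that if $k$ integers are all at least $-1$ and have sum $-c$, then exactly $c$ of their $k$ cyclic shifts have this property. The total weight of all sequences with $\sum_i|S_i|=k-c$ is $[u^{k-c}]Y(u)^k$, and the lemma follows.
\end{proof}

\section{Combinatorial proofs of the main theorems}\label{sec:proofs}

Throughout this section, $d,k\ge1$ are fixed and $h=n-dk$ is positive.

\subsection{Combinatorial proof of Theorem~\ref{thm:formula}}

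We cut a composition into pieces, and then turn each piece into a tree in such a way that grades become colors.

\begin{dfn}
A \emph{block} is a composition $(\beta_1,\dots,\beta_p)$, with $p\ge1$, such that $\beta_1+\dots+\beta_i\le di$ for all $i<p$ and the \emph{excess} $\beta_1+\dots+\beta_p-dp$ is positive. For $i<p$, the \emph{inner grade} of $\beta_i$ is the least integer $t$ such that $\beta_{l+1}+\dots+\beta_i\le t(i-l)$ for some $0\le l<i$.
\end{dfn}

Inner grades lie in $[d]$, and the last part of a block is at least $d+1$.

\begin{lemma}\label{lem:blocks}
Let $a\in\comp_{n,k}$. There is exactly one way to cut $(a_i)_{i\in\Z}$ into blocks, namely to cut after each part of grade larger than $d$. The grade of every other part equals its inner grade in its block. The excesses of the blocks in one period add up to $h$.
\end{lemma}

\begin{proof}
Define $s_i$ for $i\in\Z$ by $s_0=0$ and $s_i-s_{i-1}=a_i-d$, so that $s_{i+k}=s_i+h$. Call $i$ a \emph{record} if $s_i>s_l$ for all $l<i$. By \eqref{eq:grade}, this happens exactly when $a_i$ has grade larger than $d$. Since $s_i\to\pm\infty$ as $i\to\pm\infty$, there is a least $i$ with $s_i>0$, and it is a record. The set of records is therefore nonempty, and it has period $k$.

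If $i_0$ is a record, then the next record is the first $i_1>i_0$ with $s_{i_1}>s_{i_0}$. This says that $(a_{i_0+1},\dots,a_{i_1})$ is a block, with excess $s_{i_1}-s_{i_0}$. Over one period, the excesses add up to $h$. Conversely, take any cutting into blocks. Then $s$ strictly increases from each cut to the next, and strictly between two consecutive cuts it never exceeds its value at the earlier one. Hence the cuts are exactly the records.

Finally, let $i_0<i<i_1$, where $i_0$ and $i_1$ are consecutive records, and let $t\le d$. Suppose that $\sum_{r=l+1}^i(a_r-t)\le0$ for some $l<i_0$. Since $\sum_{r=l+1}^{i_0}(a_r-t)\ge s_{i_0}-s_l>0$, we also have $\sum_{r=i_0+1}^i(a_r-t)\le0$. Thus sums that extend beyond the block are never needed to compute the grade of $a_i$.
\end{proof}

\begin{dfn}\label{dfn:search}
The \emph{search} of a $d$-ary tree is the following procedure.
\begin{enumerate}
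\item Visit the root. Whenever a vertex is visited, its $d$ slots become \emph{open}.
\item Among the open slots of smallest color, \emph{probe} the one that was opened last. This closes the slot. If the slot is occupied, then the probe \emph{succeeds}, and we visit the occupant.
\item Repeat step (2) until no slot is open.
\end{enumerate}
\end{dfn}

Let $T$ be a $d$-ary tree with vertices $v_0,\dots,v_{p-1}$, numbered in the order of their visits. For $1\le i<p$, let $\beta_i$ be the number of probes made after the visit to $v_{i-1}$, up to and including the probe that finds $v_i$. Given $e\ge1$, define $\beta_p$ by $\beta_1+\dots+\beta_p=dp+e$. The next lemma is the key step of the paper.

\begin{lemma}\label{lem:search}
For all $p,e\ge1$, the map $T\mapsto(\beta_1,\dots,\beta_p)$ is a bijection from the $d$-ary trees with $p$ vertices to the blocks with $p$ parts and excess $e$. It has the following properties.
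\begin{enumerate}
\item[(a)] For $1\le i<p$, the inner grade of $\beta_i$ is the color of $v_i$.
\item[(b)] For $1\le i\le p$, we have $\beta_i\ge2$ if and only if $1\notin S(v_{i-1})$. If $d\ge2$, then $\beta_i\ge3$ if and only if $S(v_{i-1})\cap\{1,2\}=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
The slot examined by a probe depends only on which of the earlier probes succeeded. Hence $T$ can be rebuilt from the times $B_i=\beta_1+\dots+\beta_i$, for $i<p$, of the successful probes. Moreover, positive integers $B_1<\dots<B_{p-1}$ come from a tree exactly when the rebuilding is able to make probe number $B_i$ for every $i$. As long as $v_0,\dots,v_{i-1}$ are the only visited vertices, exactly $di$ slots have been opened, and each probe closes one. The condition is therefore $B_i\le di$ for all $i<p$. This proves that the map is a bijection.

For (a), fix $t\in[d]$ and call a slot \emph{low} if its color is at most $t$. Let $q_i$ be the number of open low slots just after $v_i$ is found and before its own slots are opened, with $q_0=0$. After the visit to $v_{i-1}$ there are $q_{i-1}+t$ open low slots. The next $\beta_i$ probes use these before any other slot. Putting $M_i=q_{i-1}+t-\beta_i$, we conclude that
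\[
v_i\text{ has color at most }t\iff M_i\ge0,\qquad\text{and}\qquad q_i=\max(0,M_i).
\]
Thus $M_1=t-\beta_1$ and $M_{i+1}=\max(0,M_i)+t-\beta_{i+1}$. This is Lindley's recursion \cite{Lindley}, and induction on $i$ gives
\[
M_i=\max_{0\le l<i}\ \sum_{r=l+1}^{i}(t-\beta_r).
\]
So $M_i\ge0$ exactly when $\beta_i$ has inner grade at most $t$. As this holds for every $t\in[d]$, part (a) follows.

For (b), suppose first that $i<p$. The first probe after the visit to any vertex examines slot $1$ of that vertex. Consequently no older slot of color $1$ is ever open. If this probe fails and $d\ge2$, then the second probe examines slot $2$ of the same vertex. This proves (b) for $i<p$. For $i=p$, the vertex $v_{p-1}$ has no children and $\beta_p\ge d+1$, so (b) holds again.
\end{proof}

For $a\in\comp_{n,k}$, let the \emph{forest} $F(a)$ be the multiset of trees that correspond to the blocks in one period of $a$. It has $k$ vertices and does not change when $a$ is shifted. By Lemmas~\ref{lem:blocks} and~\ref{lem:search}(a), for each $t\in[d]$ the number of parts of $a$ of grade $t$ is the number of vertices of $F(a)$ of color $t$. The number of parts of grade larger than $d$ is the number of trees.

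\begin{prop}\label{prop:master}
Let $c\ge1$. The sum of the weights of $F(a)$, over all $a\in\comp_{n,k}$ with exactly $c$ parts of grade larger than $d$, is
\[
\binom{h-1}{c-1}[u^{k-c}]Y(u)^k.
\]
\end{prop}

\begin{proof}
Call this sum $A$, and let $A'$ be the part of it that comes from compositions with a cut after position $k$. Choosing one of the $c$ cuts of $a$ and shifting it to position $k$ shows that $cA=kA'$. By Lemma~\ref{lem:blocks}, the compositions counted by $A'$ are the concatenations of $c$ blocks with $k$ parts altogether and total excess $h$, each obtained once. There are $\binom{h-1}{c-1}$ ways to choose the excesses. Lemmas~\ref{lem:search} and~\ref{lem:forests} now give $A'=\binom{h-1}{c-1}\frac ck[u^{k-c}]Y(u)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Lemma~\ref{lem:blocks}, some part has grade larger than $d$, so we may assume that $c\ge1$. Set $y_S=\prod_{t\in S}x_t$. Then each vertex of color $t$ contributes one factor $x_t$ to the weight, and $Y(u)=\prod_{t=1}^d(1+x_tu)$. By Proposition~\ref{prop:master}, the number of compositions in $\comp_{n,k}$ with $j_t$ parts of grade $t$ for all $t\in[d]$ is
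\begin{equation}\label{eq:compcount}
\binom{n-dk-1}{c-1}\prod_{t=1}^d\binom k{j_t}.
\end{equation}
The theorem now follows from \eqref{eq:transfer}.
\end{proof}

Table~\ref{tab:example} illustrates the case $n=8$, $k=3$. The numbers $w_{8,3,m}$ for $m=1,2,3$ are $28,112,56$, which is not a symmetric sequence. The pair $(g_1,g_2)$ nevertheless has a symmetric distribution.

\begin{table}[ht]
\caption{The compositions of $8$ into $3$ parts, up to shift. Each column accounts for $28$ Dyck paths.}\label{tab:example}
\small
\begin{tabular}{l|ccccccc}
composition&$(1,1,6)$&$(2,2,4)$&$(1,2,5)$&$(1,3,4)$&$(2,1,5)$&$(1,4,3)$&$(2,3,3)$\\ \hline
grades&$1,1,3$&$2,2,3$&$1,2,3$&$1,2,3$&$2,1,3$&$1,3,3$&$2,3,3$\\
$(g_1,g_2)$&$(2,0)$&$(0,2)$&$(1,1)$&$(1,1)$&$(1,1)$&$(1,0)$&$(0,1)$
\end{tabular}
\end{table}

\subsection{Combinatorial proof of Theorem~\ref{thm:main}}

A permutation $\sigma\in\Sym_d$ acts on a $d$-ary tree by moving, at every vertex, the child in slot $t$ to slot $\sigma(t)$. Through Lemma~\ref{lem:search}, the group $\Sym_d$ therefore acts on the blocks with a given number of parts and a given excess.

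\begin{dfn}\label{dfn:action}
Given $\pi\in\Dy_{n,k}$ and $\sigma\in\Sym_d$, we define $\sigma\cdot\pi$ in three steps.
\begin{enumerate}
\item Write $\pi D=U^{a_1}D^{b_1}\cdots U^{a_k}D^{b_k}$, and cut $(a_i)_{i\in\Z}$ into blocks.
\item Replace each block by its image under $\sigma$, in the same positions. Call the resulting sequence $\sigma\cdot a$.
\item Let $\sigma\cdot\pi$ be the Dyck path that Lemma~\ref{lem:pairs} assigns to the orbit of $(\sigma\cdot a,b)$.
\end{enumerate}
\end{dfn}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step (2) preserves the number of parts and the sum of every block, so $\sigma\cdot a\in\comp_{n,k}$. By the uniqueness in Lemma~\ref{lem:blocks}, the blocks of $\sigma\cdot a$ are exactly the images of the blocks of $a$. Hence step (2) defines an action of $\Sym_d$ on $\comp_{n,k}$. This action commutes with shifts. It follows that $(a,b)\mapsto(\sigma\cdot a,b)$ induces an action on orbits of pairs, that is, on $\Dy_{n,k}$, and that $b$ is preserved up to shift.

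The vertices of color $t$ in $F(a)$ become the vertices of color $\sigma(t)$ in $F(\sigma\cdot a)$, which gives $g_{\sigma(t)}(\sigma\cdot\pi)=g_t(\pi)$. Finally, the $UUUD$-factors of $\pi$ correspond to the parts $a_i\ge3$. For $d\ge2$, Lemma~\ref{lem:search}(b) shows that they are as numerous as the vertices $v$ of $F(a)$ with $S(v)\cap\{1,2\}=\emptyset$. This number is unchanged if $\sigma$ maps $\{1,2\}$ to itself.
\end{proof}

For example, let $d=3$ and $\pi=U^3D^3U^2DU^5D^2U^4D^8\in\Dy_{14,4}$. Here $a=(3,2,5,4)$ has grades $3,2,4,4$, and $b=(3,1,2,9)$. The blocks are $(3,2,5)$ and $(4)$. The tree of the first block is a path whose nonroot vertices have colors $3,2$, read away from the root. The cycle $\sigma\colon1\mapsto2\mapsto3\mapsto1$ changes these colors to $1,3$, and searching the new tree gives the block $(1,4,5)$. Thus $\sigma\cdot a=(1,4,5,4)$. The pair $(\sigma\cdot a,b)$ must be shifted once, and we obtain $\sigma\cdot\pi=U^4DU^5D^2U^4D^9UD^2$. The triple $(g_1,g_2,g_3)$ has changed from $(0,1,1)$ to $(1,0,1)$.

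\subsection{Combinatorial proof of the positional symmetry}

Now let $d=2$. To prove Theorem~\ref{thm:pattern}, we use a second encoding of blocks. The \emph{word} of a block $(\beta_1,\dots,\beta_p)$ is the sequence $\omega\in\{1,2\}^{p-1}$ of its inner grades, so that $\omega_i=1$ exactly when $\beta_i=1$. Let $\bar\omega$ be obtained by reversing $\omega$ and exchanging $1$ and $2$.

Suppose that the $2$'s of $\omega$ are in positions $i_1<\dots<i_y$. Let $\lambda(\omega)$ be the partition with parts $\lambda_1\le\dots\le\lambda_y$, where $\lambda_r$ is the number of $1$'s before position $i_r$. Parts equal to zero are allowed. The cells of $\lambda(\omega)$ correspond to the pairs formed by a $1$ and a later $2$. Its conjugate therefore records, for each $1$, the number of later $2$'s. In other words,
\begin{equation}\label{eq:conj}
\lambda(\bar\omega)=\lambda(\omega)'.
\end{equation}

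\begin{lemma}\label{lem:partitions}
For each $e\ge1$, the blocks with word $\omega$ and excess $e$ are in bijection with the partitions $\mu\subseteq\lambda(\omega)$. The number of parts of the block that are at least $3$ is one more than the number of distinct positive parts of $\mu$.
\end{lemma}

\begin{proof}
Such a block is determined by its parts $\beta_{i_1},\dots,\beta_{i_y}$, each of which is at least $2$. Equivalently, it is determined by the numbers $\mu_r=\sum_{l=1}^r(\beta_{i_l}-2)$, which satisfy $0=\mu_0\le\mu_1\le\dots\le\mu_y$. The only other requirement is that $\sum_{l=1}^i(\beta_l-2)\le0$ for all $i<p$. A part equal to $1$ lowers this sum, so it is enough to impose the requirement at $i=i_r$, where it reads $\mu_r\le\lambda_r$. This gives the bijection. The last part of the block is at least $3$, and $\beta_{i_r}\ge3$ exactly when $\mu_r>\mu_{r-1}$, which proves the second claim.
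\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
Define the \emph{conjugate} of the block encoded by $(\omega,\mu,e)$ to be the block encoded by $(\bar\omega,\mu',e)$. By \eqref{eq:conj}, this is an involution on blocks. It preserves the number of parts and their sum. It also preserves the number of parts that are at least $3$, because the number of distinct positive parts of $\mu$ is the number of corners of its diagram.

Given $a\in\comp_{n,k}$, define $\bar a$ as follows: for each block of $a$, say in positions $i_0+1,\dots,i_1$, write its conjugate in positions $-i_1+1,\dots,-i_0$. Then $\bar a\in\comp_{n,k}$. By Lemma~\ref{lem:blocks}, these conjugates are the blocks of $\bar a$, so $a\mapsto\bar a$ is an involution. By the same lemma, $\bar a_{-i}$ has grade $2$, $1$, or more than $2$, according as $a_i$ has grade $1$, $2$, or more than $2$.

For $b\in\comp_{n+1,k}$, put $\tilde b_i=b_{-i}$. Shifting $(a,b)$ by $s$ shifts $(\bar a,\tilde b)$ by $-s$. Hence $(a,b)\mapsto(\bar a,\tilde b)$ induces an involution on orbits of pairs. By Lemma~\ref{lem:pairs}, this is an involution on $\Dy_{n,k}$, and it has all of the stated properties.
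\end{proof}

\section{Further generalizations and applications}\label{sec:further}

\subsection{Sharpness}

Part (a) of the next proposition shows that \eqref{eq:old} cannot be extended without an additional statistic. For part (b), recall that $g_1,\dots,g_d$ are equidistributed when $n>dk$, and that their sum is then at most $k-1$. No other choice of statistics achieves this in a larger range.

\begin{prop}\label{prop:sharp}
Let $2\le k\le n$.
\begin{enumerate}
\item[(a)] If $k\le n-2$ and the nonzero terms of $(w_{n,k,m})_m$ form a palindrome, then $n=2k\pm1$.
\item[(b)] If $f_1,\dots,f_d$ are statistics on $\Dy_{n,k}$, each equidistributed with $g_1$, such that $f_1+\dots+f_d\le k-1$ everywhere, then $n>dk$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{thm:formula} with $d=1$, the nonzero terms in (a) are proportional to $\binom{n-k-1}{m-1}\binom km$ for $1\le m\le\min(k,n-k)$. The first of these numbers is $k$. If $n\ge2k$, the last is $\binom{n-k-1}{k-1}$, which equals $k$ only for $n=2k+1$. If $n<2k$, the last is $\binom k{n-k}$ with $2\le n-k\le k-1$, which equals $k$ only for $n=2k-1$.

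For (b), equation \eqref{eq:transfer} shows that the mean of $g_1$ is the mean number of parts equal to $1$ in a composition, namely $k\binom{n-2}{k-2}/\binom{n-1}{k-1}=k(k-1)/(n-1)$. Taking means gives $dk(k-1)/(n-1)\le k-1$, so $dk\le n-1$.
\end{proof}

\subsection{Semilengths below \texorpdfstring{$2k$}{2k}}

For $n<2k$, a symmetry is carried by dual statistics. Let $\pi\in\Dy_{n,k}$ with $\bar k=n-k\ge1$. Place the $n$ up steps of $\pi$ around a circle in order, and mark the $\bar k$ of them that are immediately followed by $U$ in $\pi$. The distances between consecutive marks form a composition of $n$ into $\bar k$ parts, defined up to shift. Let $\bar g_t(\pi)$ be its number of parts of grade $t$. Then $\bar g_1(\pi)$ is the number of $UUU$-factors of $\pi$, which is $\bar k-m$ if $\pi$ has $m$ $UUD$-factors.

\begin{thm}\label{thm:dual}
Let $n>d\bar k$ and $c=\bar k-j_1-\dots-j_d$. The number of paths $\pi\in\Dy_{n,k}$ with $\bar g_t(\pi)=j_t$ for all $t\in[d]$ is
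\[
\frac1{\bar k}\binom n{k-1}\binom{n-d\bar k-1}{c-1}\prod_{t=1}^d\binom{\bar k}{j_t}.
\]
In particular, it is symmetric in $j_1,\dots,j_d$.
\end{thm}

\begin{proof}
Let $X$ be the family of $\bar k$-element subsets of $\Z/n\Z$ whose cyclic sequence of gaps has $j_t$ parts of grade $t$ for all $t\in[d]$. Since $X$ is invariant under rotation, the fraction of its members that contain $0$ is $\bar k/n$. These members are the sets of partial sums of the compositions counted by \eqref{eq:compcount}, with $\bar k$ in place of $k$. The remaining members, which are $k/\bar k$ times as many, are the complements of the sets of partial sums of certain compositions in $\comp_{n,k}$. A path has the required statistics exactly when its rise composition is one of these. Now apply \eqref{eq:transfer}.
\end{proof}

We may take $d=2$ whenever $k<n<2k$. For $n=2k-1$ only $c=1$ occurs, and we recover the identity $w_{2k-1,k,m}=w_{2k-1,k,k-m}$ of \cite{Bona}.

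\subsection{Fall runs and rational Dyck paths}

Fall runs can be graded by applying \eqref{eq:grade} to their lengths, and the two resulting symmetries hold simultaneously.

\begin{thm}\label{thm:rational}
Let $n$ and $n'$ be coprime, with $n>dk$ and $n'>d'k$, where $d,d',k\ge1$. Then $\Sym_d\times\Sym_{d'}$ acts on the $(n,n')$-Dyck words with $k$ peaks. The first factor permutes the numbers $j_1,\dots,j_d$ of rise runs of grades $1,\dots,d$, and the second permutes the numbers $j'_1,\dots,j'_{d'}$ of fall runs of grades $1,\dots,d'$. The number of words with given values of these statistics is
\[
\frac1k\binom{n-dk-1}{k-1-\sum_tj_t}\binom{n'-d'k-1}{k-1-\sum_tj'_t}\prod_{t=1}^d\binom k{j_t}\prod_{t=1}^{d'}\binom k{j'_t}.
\]
\end{thm}

\begin{proof}
Let $(\sigma,\tau)$ send $(a,b)$ to $(\sigma\cdot a,\tau\cdot b)$, where $b$ is cut into blocks using $d'$. This action commutes with shifts, so by Lemma~\ref{lem:pairs} it induces an action on $(n,n')$-Dyck words. The formula follows from the same lemma and from \eqref{eq:compcount}, applied to $a$ and to $b$.
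\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:dual} give only the trivial group when $n=2k$. In that case, Theorem~\ref{thm:rational} with $n'=2k+1$ provides an action of $\Sym_2$ through the fall runs of $\pi D$.

\subsection{Longer factors}

As in \cite{Bona}, let $w_{n,k_1,\dots,k_r}$ count the Dyck paths of semilength $n$ with $k_i$ $U^iD$-factors for each $i\in[r]$. Take the rise composition of such a path, delete the parts smaller than $r$, and subtract $r-1$ from the others. We call the result the \emph{truncation} of the path. It is a composition of $n-k_1-\dots-k_{r-1}$ into $k_r$ parts.

\begin{thm}\label{thm:longer}
Suppose that $k_r\ge1$ and $n-k_1-\dots-k_{r-1}>dk_r$. Then $\Sym_d$ acts on the paths counted by $w_{n,k_1,\dots,k_r}$, permuting the numbers of parts of grades $1,\dots,d$ in the truncation. In particular, if $n=k_1+\dots+k_{r-1}+2k_r+1$, then
\begin{equation}\label{eq:longer}
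w_{n,k_1,\dots,k_r,m,l}=w_{n,k_1,\dots,k_r,k_r+1-m,l}\qquad\text{for all $m$ and $l$.}
\end{equation}
\end{thm}

\begin{proof}
Given a pair $(a,b)$, apply $\sigma$ to the truncation of $a$ as in step (2) of Definition~\ref{dfn:action}. Add $r-1$ to each resulting part, and put these parts back, in order, in the positions $i$ with $a_i\ge r$. This defines an action that preserves $n,k_1,\dots,k_r$ and commutes with shifts, so Lemma~\ref{lem:pairs} applies.

For \eqref{eq:longer}, take $d=2$. The indices $m$ and $l$ count the parts of the truncation that are at least $2$ and at least $3$, respectively. The truncation has total excess $1$, and hence one block per period. It therefore has $k_r-m$ parts of grade $1$ and $m-1$ parts of grade $2$. The transposition exchanges these two numbers, and it preserves $l$ by Lemma~\ref{lem:search}(b).
\end{proof}

Taking $k_1=\dots=k_r$ and summing over $l$ gives the first identity of \cite[Theorem 1.4]{Bona}. The numerical identity \eqref{eq:longer} can also be checked from the formula in \cite[Theorem 1.5]{Bona}.

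\subsection{An exclusion process}

The \emph{two-species totally asymmetric exclusion process} on $\Z/k\Z$ is the Markov chain on words with $j_1$ letters $1$, $j_2$ letters $2$, and $c\ge1$ letters $*$, in which each cyclically adjacent pair $12$, $1{*}$, or ${*}2$ is transposed at rate $1$. Its stationary distribution was found in \cite{DJLS}, and was described combinatorially in \cite{Angel,DS}. We use the form proved by Angel \cite[Section 4]{Angel}. If the stars cut a state into words $\omega^1,\dots,\omega^c$ in the letters $1$ and $2$, then its stationary probability is
\begin{equation}\label{eq:angel}
\binom k{j_1}^{-1}\binom k{j_2}^{-1}\prod_{i=1}^cP(\omega^i),
\end{equation}
where $P(\omega)$ is the number of words, including $\omega$, that can be obtained from $\omega$ by moving $1$'s to the right.

\begin{cor}\label{cor:tasep}
Let $j_1,j_2\ge0$ satisfy $1\le k-j_1-j_2\le n-2k$. Choose $\pi$ uniformly among the paths in $\Dy_{n,k}$ with $g_1=j_1$ and $g_2=j_2$, and place its pattern on $\Z/k\Z$ with a uniformly random rotation. The resulting word has the stationary distribution of the exclusion process.
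\end{cor}

\begin{proof}
By Lemma~\ref{lem:pairs}, a uniformly random shift of $a(\pi)$ is uniform among the compositions with $j_1$ parts of grade $1$ and $j_2$ parts of grade $2$. Moving a $1$ to the right past a $2$ in $\omega$ removes a corner from $\lambda(\omega)$, and every corner can be removed in this way. Thus $P(\omega)$ is the number of partitions contained in $\lambda(\omega)$. By Lemmas~\ref{lem:blocks} and~\ref{lem:partitions}, a given state comes from exactly $\binom{n-2k-1}{c-1}\prod_iP(\omega^i)$ compositions, and this is proportional to \eqref{eq:angel}.
\end{proof}

The transition rules are unchanged when the circle is reflected and the letters $1$ and $2$ are exchanged. The involution of Theorem~\ref{thm:pattern} realizes this particle--hole symmetry on Dyck paths, and \eqref{eq:old} corresponds to the process with a single star.

\section{Polynomials}\label{sec:poly}

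For $n>dk$, let $G_{n,k}(x_1,\dots,x_d)=\sum_{\pi\in\Dy_{n,k}}x_1^{g_1(\pi)}\cdots x_d^{g_d(\pi)}$. Theorem~\ref{thm:formula} says that
\begin{equation}\label{eq:G}
G_{n,k}(x_1,\dots,x_d)=\frac1k\binom n{k-1}[u^{k-1}]\,(1+u)^{n-dk-1}\prod_{t=1}^d(1+x_tu)^k.
\end{equation}
The polynomial $W_{n,k}(z)=\sum_mw_{n,k,m}z^m$ studied in \cite{Bona} equals $z^kG_{n,k}(1/z,1,\dots,1)$.

\subsection{Stability}

A polynomial is \emph{stable} if it does not vanish when all of its variables have positive imaginary part. For $d=1$, the next statement amounts to the real-rootedness of $W_{n,k}$ proved in \cite{Bona}. The proof is the usual one for elementary symmetric polynomials; see \cite{COSW} for background.

\begin{prop}
For $n>dk$, the polynomial $G_{n,k}(x_1,\dots,x_d)$ is stable.
\end{prop}

\begin{proof}
Let $Q(\zeta)=(\zeta+x_0)^{n-dk-1}\prod_{t=1}^d(\zeta+x_t)^k$, which has degree $n-1$. If $x_0,\dots,x_d$ have positive imaginary part, then the zeros of $Q$ lie in the open lower half-plane. By the Gauss--Lucas theorem, $Q^{(n-k)}(0)\ne0$. By \eqref{eq:G}, the limit of $Q^{(n-k)}(0)$ as $x_0\to1$ is a positive multiple of $G_{n,k}$. This limit is not the zero polynomial, so it is stable by Hurwitz's theorem.
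\end{proof}

\subsection{\texorpdfstring{$e$}{e}-positivity, \texorpdfstring{$\gamma$}{gamma}-positivity, and a decomposition without signs}

Let $e_r$ be the $r$th elementary symmetric polynomial in $x_1,\dots,x_d$, with $e_0=1$. A symmetric polynomial is \emph{$e$-positive} if it is a polynomial in the $e_r$ with nonnegative coefficients. Call $\pi$ \emph{packed} if $S(v)=\{1,\dots,|S(v)|\}$ for every vertex $v$ of the forest $F(a(\pi))$.

\begin{thm}\label{thm:epos}
For $n>dk$, the polynomial $G_{n,k}$ is $e$-positive. More precisely,
\[
G_{n,k}=\frac1k\binom n{k-1}\sum_{i_0+\dots+i_d=k}\binom k{i_0,\dots,i_d}\binom{n-dk-1}{k-1-\sum_r r\,i_r}\,e_1^{i_1}\cdots e_d^{i_d}.
\]
The coefficient of $e_1^{i_1}\cdots e_d^{i_d}$ is the number of packed paths in $\Dy_{n,k}$ whose forest has $i_r$ vertices with $r$ children for each $r$.
\end{thm}

\begin{proof}
To get the expansion, substitute $\prod_t(1+x_tu)=\sum_re_ru^r$ into \eqref{eq:G} and use the multinomial theorem. To count packed paths, set $y_S=0$ in Proposition~\ref{prop:master} unless $S=\{1,\dots,r\}$ for some $0\le r\le d$. Extracting the coefficient of $\prod_ry_{\{1,\dots,r\}}^{i_r}$ forces $c=k-\sum_rr\,i_r$, and \eqref{eq:transfer} then gives the stated number.
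\end{proof}

A polynomial is \emph{$\gamma$-positive with center $N/2$} if it is a nonnegative combination of the polynomials $z^l(1+z)^{N-2l}$. Taking $d=2$ leads to such expansions, and the index $l$ has a simple meaning.

\begin{thm}\label{thm:gamma}
Let $n>2k$ and $c\ge1$. Consider the paths in $\Dy_{n,k}$ with $c$ rise runs of grade at least $3$ and with $l$ $UUUD$-factors. Their generating polynomial by the number of $UUD$-factors is
\[
\frac1k\binom n{k-1}\binom{n-2k-1}{c-1}\binom k{l,\ l-c,\ k+c-2l}\,z^l(1+z)^{k+c-2l}.
\]
Consequently, $W_{n,k}(z)$ is the sum over $1\le c\le\min(k,n-2k)$ of the polynomials $\sum_mw^{(c)}_{n,k,m}z^m$, and the $c$th of these is $\gamma$-positive with center $(k+c)/2$.
\end{thm}

\begin{proof}
Take $d=2$, $y_\emptyset=qz$, $y_{\{2\}}=z$, and $y_{\{1\}}=y_{\{1,2\}}=1$. By Lemma~\ref{lem:search}(b), the variables $z$ and $q$ mark the $UUD$-factors and the $UUUD$-factors, respectively. We have $Y(u)=qz+(1+z)u+u^2$. To obtain $q^lu^{k-c}$ from $Y(u)^k$, we must choose the term $qz$ from $l$ factors, the term $u^2$ from $l-c$ factors, and the term $(1+z)u$ from the remaining $k+c-2l$. The formula now follows from Proposition~\ref{prop:master} and \eqref{eq:transfer}, and summing it over $l$ gives the last claim.
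\end{proof}

For $n=2k+1$, summing over $l$ gives the $\gamma$-expansion of $W_{2k+1,k}$ obtained in \cite{Bona,FuYang}. For larger $n$, the symmetric decomposition in \cite{Bona} writes $W_{n,k}$ as a difference of two symmetric polynomials. Theorem~\ref{thm:gamma} may use more terms, but it needs no subtraction, and each term enumerates an explicit set of Dyck paths.

\end{document}
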